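\documentclass{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\im}{\mathrm{Im}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\title[Interval Decomposition by Least Rank]{Interval Decomposition over a Principal Ideal Domain from a Structure Map of Least Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Luo and Henselman-Petrusek proved that a persistence module of finitely generated free modules over a principal ideal domain, indexed by any totally ordered set, is a direct sum of interval modules exactly when the cokernels of its structure maps are free.
We give a short, self-contained proof.
A nonzero structure map of least rank singles out an interval, and one vector and one linear functional, propagated along that interval, split it off.
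The proof needs neither bases adapted to images and kernels nor the finitely indexed case.
It also applies to finitely generated projective modules over any left Noetherian ring.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $I$ be a totally ordered set and $R$ a principal ideal domain (PID).
A \emph{persistence module} $f$ assigns an $R$-module $f_x$ to each $x\in I$ and, functorially, a \emph{structure map} $f(x\le y):f_x\to f_y$ to each pair $x\le y$.
If $R$ is a field and each $f_x$ is finite-dimensional, then $f$ is a direct sum of interval modules, and the intervals form the barcode used in persistent homology.
Over the integers this fails already for $\Z\xrightarrow{2}\Z$.
Luo and Henselman-Petrusek showed that, for finitely generated free modules, torsion in a cokernel is the only obstruction.
We give a simpler proof of their theorem (the terms are defined in Section~\ref{sec:background}).

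\begin{theorem}[Main result; \cite{LHP25}]\label{thm:main}
Let $R$ be a PID, let $I$ be any totally ordered set, and let $f:I\to R\text{-}\mathrm{Mod}$ be a persistence module with every $f_x$ free and finitely generated.
Then $f$ has an interval decomposition if and only if the cokernel of $f(x\le y)$ is free for all $x\le y$.
\end{theorem}

With \emph{field coefficients}, the finitely indexed case goes back to Gabriel \cite{Gabriel}.
For infinite $I$, Gabriel and Roiter \cite[\S3.6]{GR} sketched an argument.
Crawley-Boevey \cite{CB} gave a proof under a countability hypothesis on $I$, and Botnan and Crawley-Boevey \cite{BCB} gave one in general.
Gan and Upegui Keagy \cite{GUK} later gave a proof using only linear algebra and Zorn's lemma.

With \emph{PID coefficients}, the finitely indexed case is due to Luo and Henselman-Petrusek \cite{LHP23}.
Their proof of Theorem~\ref{thm:main} uses the structure theory of \cite{LHP23} to extend a family of bases one index at a time, keeping each basis adapted to all images and kernels.
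Upegui Keagy \cite{UK} obtained the theorem again, as a case of a result over commutative Noetherian rings, by generalizing \cite[\S6]{GUK}.
The argument of \cite[\S6]{GUK} chooses, at one index, a basis compatible with both the flag of images and the flag of kernels.
It then splits the module on either side of that index and glues the two splittings.
Both routes therefore have to reconcile two flags, which takes extra care over a ring, where submodules may lack complements.

We avoid this step by starting from \emph{a nonzero structure map $\phi=f(p\le q)$ of least rank}.
Moving $p$ to the left either makes $\phi$ zero or leaves its image unchanged, and the dual statement holds for $q$.
This identifies an interval in advance.
Moreover, \emph{any} vector $u$ and functional $\mu$ with $\mu(\phi u)=1$ give a summand supported on that interval, together with its complement.
No compatibility with a flag has to be arranged.

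This choice is the main contribution of the paper; the other ingredients have precedents.
Our closest predecessors are \cite{GUK,UK}.
From them we keep the plan of lifting a vector, using duality for the other direction, and removing summands by Zorn's lemma.
Lemma~\ref{lem:zorn} is a case of \cite[Lemma~3.6]{GUK} and \cite[Lemma~2.2]{UK}, with a shorter proof by idempotents.
Lemma~\ref{lem:lift} is a Mittag-Leffler statement, whose analogue over a field is \cite[Lemma~6.1]{GUK}, following Bourbaki.
Minimizing a dimension and dualizing also appear in \cite[Lemmas~2.2 and~2.3]{BCB}.
Splitting by a vector and a functional is the device of Pt\'ak's proof of the Jordan normal form \cite{Ptak}, and it is akin to detecting summands by the map from limit to colimit \cite{Kinser,CL}.
None of these results is assumed below.

\section{\textbf{Background and notation}}
\label{sec:background}

Besides Zorn's lemma, the proof uses three standard facts about modules over a PID.
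A submodule of a finitely generated free module is finitely generated and free.
A surjection onto a free module splits.
Rank (dimension over the fraction field) is additive in short exact sequences.

\subsection{Persistence modules}

Morphisms of persistence modules are natural transformations.
Submodules, kernels, images and direct sums are taken pointwise.

\begin{definition}
An \emph{interval} is a nonempty set $J\subseteq I$ that contains every index lying between two of its elements.
The \emph{interval module} $h^J$ equals $R$ on $J$ and $0$ elsewhere, with identity maps between indices of $J$.
An \emph{interval submodule} of $f$ is a submodule isomorphic to some $h^J$.
An \emph{interval decomposition} expresses $f$ as the direct sum of a (possibly empty) family of interval submodules.
\end{definition}

\begin{definition}
We call $f$ \emph{admissible} if every $f_x$ is free and finitely generated and every structure map has free cokernel.
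For $x\le y$, we write $\im[x,y]\subseteq f_y$ for the image of $f(x\le y)$ and $r(x,y)$ for its rank.
\end{definition}

\begin{definition}
A \emph{thread} of $f$ over $S\subseteq I$ is a family of elements $v_x\in f_x$, for $x\in S$, such that $f(x\le y)v_x=v_y$ whenever $x\le y$ in $S$.
\end{definition}

\subsection{Duals and ranks}

The \emph{dual} $f^*$ is indexed by $I$ with the reverse order.
It has $f^*_x=\Hom_R(f_x,R)$, and its structure maps are the transposes of those of $f$.
A thread of $f^*$ is thus a family of functionals $\lambda_x:f_x\to R$ with $\lambda_y\circ f(x\le y)=\lambda_x$.

\begin{lemma}\label{lem:dual}
Let $f$ be admissible.
Then its restrictions, its direct summands and its dual are admissible.
Each structure map $\phi:f_p\to f_q$ has the same rank as its transpose, and if $\phi\ne0$, then $\mu(\phi u)=1$ for some $u\in f_p$ and $\mu\in f_q^*$.
\end{lemma}

\begin{proof}
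The claim for restrictions is immediate.
The modules and cokernels of a direct summand are summands of those of $f$, so they are free and finitely generated.
The cokernel and the image of $\phi$ are free, so its image is a summand of $f_q$ and its kernel is a summand of $f_p$.
Hence $\phi$ has block matrix $\left(\begin{smallmatrix}\mathrm{id}&0\\0&0\end{smallmatrix}\right)$ in suitable bases, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $f$ be admissible and let $x\le y\le z$.
\begin{enumerate}
\item[(a)] We have $r(x,z)\le r(y,z)$. If equality holds, then $\im[x,z]=\im[y,z]$.
\item[(b)] We have $r(x,z)\le r(x,y)$. If equality holds, then $f(y\le z)$ is injective on $\im[x,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\im[x,z]\subseteq\im[y,z]$.
If the ranks agree, the quotient is a rank-zero submodule of the free module $f_z/\im[x,z]$, so it vanishes.

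(b) The map $f(y\le z)$ restricts to a surjection $\im[x,y]\to\im[x,z]$.
If the ranks agree, its kernel is a rank-zero submodule of the free module $f_y$, so it vanishes.
\end{proof}

\section{\textbf{Necessity}}

The easy half of Theorem~\ref{thm:main} is proved as in \cite{LHP25}.

\begin{theorem}\label{thm:necessity}
If $f$ has an interval decomposition, then its structure maps have free cokernels.
\end{theorem}

\begin{proof}
Cokernels commute with direct sums, and the cokernel of $h^J(x\le y)$ is either $0$ or $R$.
\end{proof}

\section{\textbf{Sufficiency}}
\label{sec:sufficiency}

The other half of Theorem~\ref{thm:main} is the following statement.

\begin{theorem}\label{thm:sufficiency}
Every admissible persistence module has an interval decomposition.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:zorn} below, it suffices to split one interval submodule off each nonzero admissible module.
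Theorem~\ref{thm:summand} does this.
\end{proof}

\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule}{
In this section, $R$ is a PID, $I$ is an arbitrary totally ordered set, and $f$ is an admissible persistence module indexed by $I$.
}}

\subsection{Reduction to one summand}

\begin{lemma}\label{lem:zorn}
Suppose that every nonzero admissible module has an interval submodule as a direct summand.
Then $f$ has an interval decomposition.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal set $E$ of idempotent endomorphisms of $f$ whose images are interval submodules and which are \emph{orthogonal}, meaning that $ee'=0$ for distinct $e,e'\in E$.
Orthogonality makes the sum of the images direct, so at each index $x$ at most $\rank f_x$ members of $E$ are nonzero.
Hence $\sigma=\sum_{e\in E}e$ is a well-defined idempotent endomorphism, and
\[
f=\ker\sigma\oplus\bigoplus_{e\in E}e(f).
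\]
If $\ker\sigma\neq0$, then Lemma~\ref{lem:dual} and the hypothesis give $\ker\sigma=g\oplus k$ with $g$ an interval submodule.
The projection of $f$ onto $g$ along $k\oplus\sigma(f)$ is then a nonzero idempotent orthogonal to every member of $E$, contrary to maximality.
So $\ker\sigma=0$.
\end{proof}

\subsection{Lifting an element to a thread}

Call $w\in f_y$ \emph{liftable} if $w\in\im[x,y]$ for every $x\le y$.
Since $\im[x,y]$ grows with $x$, it is enough to check this for all $x$ at or below some fixed index.
In particular, structure maps send liftable elements to liftable elements.

\begin{lemma}\label{lem:lift}
Every liftable $w\in f_q$ belongs to a thread over $I$.
\end{lemma}

\begin{proof}
Consider the threads of liftable elements that are defined on an upward closed set containing $q$ and take the value $w$ at $q$.
The forward images of $w$ form one such thread.
By Zorn's lemma, there is one, $(v_z)_{z\in S}$, that is maximal under extension.
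Suppose that some $x\in I$ is not in $S$, so that $x$ lies below all of $S$.

Choose $a\le x$ minimizing $r(a,x)$, and choose $b\in S$ maximizing $r(x,b)$; these ranks are at most $\rank f_x$.
Since $v_b$ is liftable, it lies in $\im[a,b]$, so $v_b=f(x\le b)t$ for some $t\in\im[a,x]$.
By Lemma~\ref{lem:rank}(a) and the choice of $a$, we have $\im[a',x]=\im[a,x]$ for all $a'\le a$.
Thus $t$ is liftable.

We claim that $f(x\le z)t=v_z$ for all $z\in S$.
This is clear for $z\ge b$.
For $z\le b$, Lemma~\ref{lem:rank}(b) and the choice of $b$ show that $f(z\le b)$ is injective on $\im[x,z]$.
This submodule contains both $f(x\le z)t$ and the liftable element $v_z$, and both map to $v_b$.
The claim follows.

The forward images of $t$ therefore extend the thread to $\{z:z\ge x\}$, contrary to maximality.
Hence $S=I$.
\end{proof}

\subsection{Splitting along a map of least rank}

\begin{theorem}\label{thm:summand}
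If $f\ne0$, then $f=g\oplus k$ for some interval submodule $g$ and some submodule $k$.
\end{theorem}

\begin{proof}
Some structure map is nonzero, for instance the identity of a nonzero $f_x$.
Among all nonzero structure maps, choose $\phi=f(p\le q)$ of least rank, and put
\[
L=\{x\le q: f(x\le q)=0\},\qquad U=\{y\ge p: f(p\le y)=0\}.
\]
The set $L$ is downward closed and lies strictly below $p$, while $U$ is upward closed and lies strictly above $q$.
So $J=I\setminus(L\cup U)$ is an interval containing $p$ and $q$.
By Lemma~\ref{lem:dual}, choose $u\in f_p$ and $\mu\in f_q^*$ with $\mu(\phi u)=1$.

\smallskip
\noindent\textit{Two threads.}
If $x\in J$ and $x\le p$, then $f(x\le q)\neq0$, so $r(x,q)\ge r(p,q)$ by the choice of $\phi$.
Lemma~\ref{lem:rank}(a) gives $\im[x,q]=\im[p,q]$.
Thus $\phi u$ is liftable in the restriction $f|_J$, and Lemma~\ref{lem:lift} gives a thread $(v_x)_{x\in J}$ of $f$ with $v_q=\phi u$.

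By Lemma~\ref{lem:dual}, the transpose of $\phi$ is a nonzero structure map of least rank in the admissible module $f^*$.
It determines the same interval $J$, with $L$ and $U$ exchanged.
The preceding paragraph, applied to $f^*$ and $\mu$, therefore gives a thread $(\lambda_x)_{x\in J}$ of $f^*$ with $\lambda_p=\mu\circ\phi$.

For $x\le y$ in $J$, we have $\lambda_y(v_y)=\lambda_y(f(x\le y)v_x)=\lambda_x(v_x)$.
Hence, for every $x\in J$,
\begin{equation}\label{eq:one}
\lambda_x(v_x)=\lambda_q(v_q)=\lambda_q(\phi u)=\lambda_p(u)=\mu(\phi u)=1.
\end{equation}

\smallskip
\noindent\textit{The splitting.}
Put $g_x=Rv_x$ and $k_x=\ker\lambda_x$ for $x\in J$, and put $g_x=0$ and $k_x=f_x$ for $x\notin J$.
By \eqref{eq:one}, $f_x=g_x\oplus k_x$ for all $x$.
It remains to see that each $f(x\le y)$ carries $g_x$ into $g_y$ and $k_x$ into $k_y$.
If $x,y\in J$, this follows from the thread identities, and if $x,y\notin J$, it is trivial.
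In the other two cases, the thread identities and the definitions of $U$ and $L$ give what is needed:
\begin{align*}
f(x\le y)v_x&=f(p\le y)v_p=0 &&\text{for $x\in J$ and $y\in U$},\\
\lambda_y\circ f(x\le y)&=\lambda_q\circ f(x\le q)=0 &&\text{for $x\in L$ and $y\in J$}.
\end{align*}
So $f=g\oplus k$, and the maps $1\mapsto v_x$ define an isomorphism $h^J\cong g$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{\textbf{Application: Projective modules over Noetherian rings}}

The brevity of Section~\ref{sec:sufficiency} does not depend on restricting to PIDs.
The same argument gives the following theorem, which for commutative $R$ is due to Upegui Keagy \cite{UK}.
For an $R$-module $P$, let $P^J$ be defined like $h^J$, with $P$ in place of $R$.

\begin{theorem}
Let $R$ be a left Noetherian ring, not necessarily commutative.
Let $f$ be a persistence module of finitely generated projective left $R$-modules, indexed by a totally ordered set, whose structure maps have projective cokernels.
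Then $f$ is a direct sum of submodules isomorphic to modules $P^J$, with $J$ an interval and $P\neq0$ finitely generated and projective.
\end{theorem}

\begin{proof}
Define the rank of a finitely generated projective left module to be its uniform dimension.
This is finite, additive over direct sums, and zero only for the zero module \cite[\S6A]{Lam}.
Define the rank of a finitely generated projective right module to be that of its dual; it has the same three properties.
In the definition of admissible, read ``projective'' for ``free'' and allow modules on either side.
We go through the four steps above.

\begin{enumerate}
\item Each structure map $\phi$ is a split surjection onto its image $P$, followed by a split injection.
Its transpose has the same form, with image isomorphic to $P^*$.
So Lemma~\ref{lem:dual} holds, where now $u:P\to f_p$ and $\mu:f_q\to P$ are homomorphisms with $\mu\phi u=\mathrm{id}_P$.
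Lemma~\ref{lem:rank} follows from additivity, because the inclusion in (a) and the surjection in (b) both split.

\item Lemma~\ref{lem:lift} holds with elements of $f_y$ replaced by homomorphisms $P\to f_y$, for a fixed projective module $P$.
Such a homomorphism is liftable if its image lies in every $\im[x,y]$.
The only change in the proof is that $t:P\to\im[a,x]$ exists by projectivity of $P$.

\item In Theorem~\ref{thm:summand}, take $P=\im[p,q]$.
Lifting $\phi u$ gives compatible maps $v_x:P\to f_x$.
Lifting the transpose of $\mu\phi$ gives compatible maps $P^*\to f_x^*$, whose transposes are maps $\lambda_x:f_x\to P$.
Equation~\eqref{eq:one} becomes $\lambda_xv_x=\mathrm{id}_P$, and the same verification splits off $g\cong P^J$, with $g_x=v_x(P)$ on $J$.

\item Lemma~\ref{lem:zorn} holds verbatim with the modules $P^J$ in place of interval modules. \qedhere
\end{enumerate}
\end{proof}

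\end{document}
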